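# A short proof of the convergence rate for excess mass estimation in the density model

Claude

*Autonomous unpublished manuscript*

**Abstract:** Butucea, Mougeot and Tribouley proposed an estimator of the excess mass of a density on $\mathbb R^d$ and stated that it converges at the rate $(n\log n)^{-s/(2s+d)}$ over Besov bodies. We give a short proof of this rate, for the same estimator, classes and losses. It uses a variance computation, a Taylor expansion of a characteristic function and a bounded difference argument. It needs neither a lower bound on the density nor the technical condition on the wavelet. A tuning constant is misplaced in the printed theorem. We prove the theorem with the tuning from which its authors derive it, over their whole range of constants, and show by an example that the correction is necessary.

## 1. Introduction

We observe independent random vectors $X_1,\dots,X_n$ with a common density $f$ on $\mathbb R^d$. The quantity to be estimated is the excess mass
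$$\mathcal E(\nu)=\int (f(t)-\nu)_+\,dt,\qquad \nu>0 .$$
Müller and Sawitzki [8] used it to test for multimodality, and Polonik [9] to estimate density contour clusters.

The difficulty is that the function $u\mapsto(u-\nu)_+$ has a corner. For the $\mathbb L_1$ norm in Gaussian white noise, Lepski, Nemirovski and Spokoiny [7] expanded the nonsmooth function in a Fourier series and removed the bias at each frequency with an exponential factor. Estimators based on algebraic polynomials were later studied by Cai and Low [2] and by Han, Jiao and Mukherjee [5] in Gaussian models. Han, Jiao, Weissman and Wu [6] used them for the entropy of a density.

Butucea, Mougeot and Tribouley [1] carried the method of [7] over to the density model, where the noise is not Gaussian and its variance is unknown. Their main result, Theorem 3.1 of [1], gives the rate $(n\log n)^{-s/(2s+d)}$. We know of no proof of it other than theirs. That proof relies on a nonuniform Berry–Esseen inequality, a lower bound on the variance of the wavelet estimator, a deviation inequality quoted from another paper, and a covariance computation.

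None of these is needed. The estimator involves only cosines of a sum of independent variables, so its bias can be read off a characteristic function. Moreover, one observation moves the wavelet estimator by $O(1/n)$ in $\mathbb L_1$, and this alone controls the fluctuations. Both devices are classical. The first is the computation behind Lyapunov's central limit theorem (see [4]). The second was applied to the $\mathbb L_1$ error of kernel estimators by Devroye [3], and to Lipschitz integral functionals by Singh and Póczos [10]. The estimator, and the splitting of its error into bias, approximation and stochastic terms, are those of [1] and [7]. Our contribution is to bound the stochastic terms by these elementary means.

One point in the statement has to be corrected. In Section 3.2 of [1], a constant $C_0$ enters both the number of frequencies and the resolution level. In the printed theorem it has dropped out of the resolution level, while its allowed range is unchanged. Read literally, that statement is false. Our theorem covers the tuning of the derivation for the whole stated range of $C_0$, and the printed tuning for a smaller range.

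Section 2 recalls the estimator. Section 3 gives a nonasymptotic risk bound and deduces the rate. Section 4 gives the counterexample, which plays no part in the proof of the rate. The remaining proofs are in Section 5.

## 2. Excess mass estimation procedure

Throughout, $f$ vanishes outside a known box $\mathbb K\subset\mathbb R^d$ and satisfies $f\le1$. Hence $|\mathbb K|\ge1$. We write $\mathcal F_D$ for the set of these densities, over all boxes with $|\mathbb K|\le D$. It contains the class $\mathcal F(m^*)$ of [1], where one also requires $0<m^*\le f\le\rho<1$ on $\mathbb K$.

### 2.1. Approximation of the functional

For $0<\nu\le1$, let $\Phi_\nu$ be the 2-periodic function equal to $(|u|-\nu)_+$ on $[-1,1]$. It is 1-Lipschitz on $\mathbb R$, and $\mathcal E(\nu)=\int_{\mathbb K}\Phi_\nu(f)$. An integration by parts gives its Fourier coefficients
$$c_0(\nu)=\frac{(1-\nu)^2}{2},\qquad c_k(\nu)=\frac{2(\cos\pi k-\cos\pi k\nu)}{\pi^2k^2}\quad(k\ge1).$$
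Therefore
$$\Phi_\nu(u)=\sum_{k\ge0}c_k(\nu)\cos(\pi ku)\quad(u\in\mathbb R),\qquad |c_k(\nu)|\le\frac4{(\pi k)^2}\quad(k\ge1).\tag{2.1}$$

### 2.2. Estimation of the density

Let $\phi$ and $\psi^\epsilon$, $1\le\epsilon<2^d$, be the scaling function and the wavelets of an orthonormal wavelet basis of $\mathbb L_2(\mathbb R^d)$. They are bounded and compactly supported, and $\phi$ vanishes outside $[0,2M)^d$, where $2M$ is an integer. We write $g_{j,l}=2^{jd/2}g(2^j\cdot-l)$. For a level $j\ge0$, put
$$H(t,x)=\sum_{l\in\mathbb Z^d}\phi_{j,l}(t)\phi_{j,l}(x),\qquad \hat f_j(t)=\frac1n\sum_{i=1}^nH(t,X_i),\qquad f_j(t)=E\hat f_j(t).$$
Thus $\hat f_j$ is the linear wavelet estimator and $f_j$ is the projection of $f$ at level $j$. Set
$$\gamma=(2M)^{2d}\|\phi\|_\infty^2,\qquad v=\gamma\,2^{jd}/n .$$

Each of $\|\phi\|_\infty$, $\|\phi\|_1$ and $\sum_l|\phi(t-l)|$ is at most $(2M)^d\|\phi\|_\infty=\sqrt\gamma$. In particular $\gamma\ge\|\phi\|_2^2=1$. Using orthonormality for the middle formula, we obtain
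$$|H(t,x)|\le nv,\qquad \int H(t,x)^2dx=H(t,t)\le nv,\qquad \int|H(t,x)|\,dt\le\gamma .\tag{2.2}$$

### 2.3. Estimator of the excess mass

The variance $\lambda^2(t)$ of $\hat f_j(t)$ is estimated by its empirical counterpart, truncated at $v$:
$$\hat\lambda^2(t)=\frac1{n^2}\sum_{i=1}^n\big(H(t,X_i)-\hat f_j(t)\big)^2,\qquad \tilde\lambda^2(t)=\min\{\hat\lambda^2(t),v\}.$$
For an integer $N\ge1$ and $0<\nu\le1$, the estimator (2.8) of [1] is
$$\hat{\mathcal E}(\nu)=\sum_{k=0}^Nc_k(\nu)\,\hat a_k,\qquad \hat a_k=\int_{\mathbb K}e^{\pi^2k^2\tilde\lambda^2(t)/2}\cos\big(\pi k\hat f_j(t)\big)\,dt .\tag{2.3}$$
For $\nu\ge1$, both $\mathcal E(\nu)$ and $\hat{\mathcal E}(\nu)$ are zero.

## 3. Upper bounds and convergence properties

Three losses are considered in [1]: the error at a fixed $\nu$, the sup-norm $\|\hat{\mathcal E}-\mathcal E\|_\infty$, and the normalized norm $\|\hat{\mathcal E}-\mathcal E\|_2/|\mathbb K|$. The error vanishes for $\nu\ge1$ and $|\mathbb K|\ge1$, so the sup-norm dominates the other two.

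### 3.1. Expansion of the estimation error

**Proposition 3.1.** *Let $f\le1$ be a density vanishing outside $\mathbb K$. For all $n,N\ge1$ and $j\ge0$, with $W=\exp(\pi^2N^2v/2)$,*
$$E\|\hat{\mathcal E}-\mathcal E\|_\infty\le\int_{\mathbb K}|f-f_j|+\frac{4|\mathbb K|}{\pi^2N}+W\left(6|\mathbb K|Nv^{3/2}+13|\mathbb K|N^2v^2+3\gamma\,\frac{1+\log N}{\sqrt n}\right).$$

### 3.2. Upper bound for the estimation error

Let $s,L>0$ and $1\le p,q\le\infty$. Denote by $\alpha_0$ the sequence of scaling coefficients of $f$ at level $0$, and by $\beta_m=(\beta^\epsilon_{m,l})_{l,\epsilon}$ its wavelet coefficients at level $m$. The Besov body $b^s_{p,q}(L)$ is defined by
$$\|\alpha_0\|_p+\Big\|\big(2^{m(s+d/2-d/p)}\|\beta_m\|_p\big)_{m\ge0}\Big\|_{\ell_q}\le L .$$

We first recall the usual bound on the projection error. Let $\kappa=\sup_t\sum_{l,\epsilon}|\psi^\epsilon(t-l)|$, which also bounds each $\|\psi^\epsilon\|_1$. For $f\in b^s_{p,q}(L)$, Hölder's inequality gives
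$$\Big\|\sum_{l,\epsilon}\beta^\epsilon_{m,l}\psi^\epsilon_{m,l}\Big\|_p\le\kappa\,2^{m(d/2-d/p)}\|\beta_m\|_p\le\kappa L\,2^{-ms}.$$
If $1\le|\mathbb K|\le D$, then $\int_{\mathbb K}|g|\le D\|g\|_p$ for every $g$. Summing over $m\ge j$, we get
$$\int_{\mathbb K}|f-f_j|\le\frac{\kappa LD}{1-2^{-s}}\,2^{-js}.\tag{3.1}$$

We now choose the parameters. Put $r=s/(2s+d)$, fix $C_0,C_1>0$, and take
$$j^*=\lfloor j'\rfloor,\quad 2^{j'}=(C_1n\log n)^{1/(2s+d)},\qquad N^*=\lfloor(C_0n\log n)^r\rfloor,\tag{3.2}$$
where
$$C_0^{2r}C_1^{1-2r}<\bar C:=\frac{\min\{2s,d\}}{\pi^2\gamma\,(2s+d)} .\tag{3.3}$$
By (3.1), the first two terms in Proposition 3.1 add up to at most $(C+o(1))(n\log n)^{-r}$, with
$$C=\frac{2^s\kappa LD}{(1-2^{-s})\,C_1^{r}}+\frac{4D}{\pi^2C_0^{r}} .\tag{3.4}$$

For the third term, (3.2) gives $N^2v\le\gamma C_0^{2r}C_1^{1-2r}\log n$. By (3.3), this implies $W\le n^a$ for a constant $a<\min\{r,\frac12-r\}$. It also shows that $Nv^{3/2}$ and $N^2v^2$ are $O(N^{-2}\log^2n)$. The third term, multiplied by $(n\log n)^r$, is therefore
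$$O\big((n^{a-r}+n^{a+r-1/2})\log^2n\big)=o(1),$$
uniformly in $f\in\mathcal F_D$. This proves the main result.

**Theorem 3.1.** *Let $s,L,D>0$ and $1\le p,q\le\infty$. Let $\hat{\mathcal E}^*$ be the estimator (2.3) with the parameters (3.2), and assume (3.3). Then*
$$\limsup_{n\to\infty}\ \sup_{f\in\mathcal F_D\cap b^s_{p,q}(L)}(n\log n)^{\frac s{2s+d}}\,E_f\|\hat{\mathcal E}^*-\mathcal E\|_\infty\le C,$$
*with $C$ given by (3.4). The same bound holds for the pointwise loss and for the normalized $\mathbb L_2$ loss.*

The number $\bar C$ is exactly the bound imposed on $C_0$ in [1]. Two choices of $C_1$ are relevant.

* With $C_1=C_0$, we have $2^{j^*s}\approx N^*$. This is the tuning from which the theorem is derived in Section 3.2 of [1]. Condition (3.3) becomes $C_0<\bar C$, so the whole range stated there is covered.
* With $C_1=1$, the parameters are those printed in Theorem 3.1 of [1]. Condition (3.3) becomes $C_0^{2s/(2s+d)}<\bar C$.

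In both cases the bound holds on a larger class than in [1], and without assumption (2.6) of that paper.

## 4. The restriction on the constants

The printed theorem combines $C_1=1$ with the condition $C_0<\bar C$. This combination can fail.

**Proposition 4.1.** *Take $d=1$, the Haar basis, $s=1/100$, $C_1=1$, $C_0=10^{-4}$, and*
$$f=\tfrac45\,1_{[0,1)}+\tfrac15\,1_{[1,2]},\qquad\mathbb K=[0,2].$$
*Then $E\|\hat{\mathcal E}^*-\mathcal E\|_2\to\infty$. Hence the sup-norm risk also tends to infinity.*

This example meets every hypothesis printed in [1]. The density lies between $1/5$ and $4/5$ on $\mathbb K$. Its wavelet coefficients vanish, so it belongs to $b^s_{p,q}(1)$ for all $p,q$. Assumption (2.6) of [1] holds with $m=1/2$. Finally $C_0<\bar C$, whether one takes $2M=1$ (so $\gamma=1$) or $M=1$ (so $\gamma=4$).

## 5. Proofs

### 5.1. Proof of Proposition 3.1

Put $a_k=\int_{\mathbb K}\cos(\pi kf_j)$, so that $|a_k|\le|\mathbb K|$ and $\hat a_0=a_0$. By (2.1),
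$$\hat{\mathcal E}(\nu)-\mathcal E(\nu)=\int_{\mathbb K}\big[\Phi_\nu(f_j)-\Phi_\nu(f)\big]-\sum_{k>N}c_k(\nu)a_k+\sum_{k=1}^Nc_k(\nu)(\hat a_k-a_k).\tag{5.1}$$
We use the Lipschitz property for the first term and the bound on $c_k$ for the other two. This gives
$$\|\hat{\mathcal E}-\mathcal E\|_\infty\le\int_{\mathbb K}|f-f_j|+\frac{4|\mathbb K|}{\pi^2N}+\sum_{k=1}^N\frac{4\,|\hat a_k-a_k|}{(\pi k)^2}.$$
It remains to treat one frequency at a time.

**Lemma 5.1.** *For $1\le k\le N$ and $\omega=\pi k$,*
$$E|\hat a_k-a_k|\le W\left(\tfrac32|\mathbb K|\,\omega^2v^{3/2}+|\mathbb K|\,\omega^3v^2+\frac{2\gamma\,\omega}{\sqrt n}\right).$$

Multiply this inequality by $4/\omega^2$ and sum over $k$. Since $\sum_{k\le N}k\le N^2$ and $\sum_{k\le N}1/k\le1+\log N$, the proposition follows. $\square$

### 5.2. Proof of Lemma 5.1

For fixed $t$, the variables $Y_i=(H(t,X_i)-f_j(t))/n$ are i.i.d. and centered, and their sum is $\hat f_j(t)-f_j(t)$. From (2.2) and $f\le1$,
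$$|Y_i|\le2v,\qquad \lambda^2(t)=nEY_1^2\le v .\tag{5.2}$$
Let $a_k^\circ$ be the analogue of $\hat a_k$ with the true variance:
$$a_k^\circ=\int_{\mathbb K}e^{\omega^2\lambda^2(t)/2}\cos\big(\omega\hat f_j(t)\big)\,dt .$$
The three terms of the lemma come from the three differences in
$$\hat a_k-a_k=(\hat a_k-a_k^\circ)+(Ea_k^\circ-a_k)+(a_k^\circ-Ea_k^\circ).$$

#### 5.2.1. Estimation of the variance

We have $\hat\lambda^2=\sum_iY_i^2-n^{-1}(\sum_iY_i)^2$. The first sum has mean $\lambda^2$ and variance at most $nEY_1^4\le4v^3$. The second term is nonnegative with mean $\lambda^2/n$, which is at most $v^{3/2}$ because $v\ge1/n$. Since $\lambda^2\le v$, truncating at $v$ cannot increase the error, and so
$$E|\tilde\lambda^2-\lambda^2|\le3v^{3/2}.$$
On $[0,v]$, the map $x\mapsto e^{\omega^2x/2}$ has derivative at most $W\omega^2/2$. Hence
$$E|\hat a_k-a_k^\circ|\le\tfrac32|\mathbb K|\,W\omega^2v^{3/2}.$$

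#### 5.2.2. Bias term

Let $G$ be a centered Gaussian variable with the same variance as $Y_1$. Then $E|G|^3\le2(EY_1^2)^{3/2}\le2E|Y_1|^3$. The inequality $|e^{\mathrm ix}-1-\mathrm ix+x^2/2|\le|x|^3/6$, followed by (5.2), gives
$$\big|Ee^{\mathrm i\omega Y_1}-Ee^{\mathrm i\omega G}\big|\le\tfrac12\,\omega^3E|Y_1|^3\le\omega^3v^2/n .$$
Since $|z^n-w^n|\le n|z-w|$ on the closed unit disc,
$$\Big|Ee^{\mathrm i\omega(\hat f_j(t)-f_j(t))}-e^{-\omega^2\lambda^2(t)/2}\Big|\le\omega^3v^2 .$$
Multiply the difference by $e^{\mathrm i\omega f_j(t)+\omega^2\lambda^2(t)/2}$, which has modulus at most $W$. Taking real parts and integrating over $\mathbb K$, we get
$$|Ea_k^\circ-a_k|\le|\mathbb K|\,W\omega^3v^2 .$$

#### 5.2.3. Stochastic term

By the last bound in (2.2), changing one observation moves $\hat f_j$ by at most $2\gamma/n$ in $\mathbb L_1$. The weight in $a_k^\circ$ is deterministic and at most $W$, so $a_k^\circ$ moves by at most $\delta=2\gamma W\omega/n$. By independence, the $n$ increments of the martingale $E(a_k^\circ\mid X_1,\dots,X_i)$ are then bounded by $\delta$. They are orthogonal, so the variance of $a_k^\circ$ is at most $n\delta^2$, and
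$$E|a_k^\circ-Ea_k^\circ|\le\frac{2\gamma W\omega}{\sqrt n}.$$
This proves the lemma, and completes the proof of Theorem 3.1. $\square$

**Remark.** The last two steps also avoid two gaps in [1]. First, the Berry–Esseen bound used there gives a bias of order at least $\sqrt v$ at every frequency, and $\sqrt v$ exceeds the target rate by a factor of order $\sqrt{\log n}$. The extra factor $1/N$ in (5.3) of [1] does not follow from that bound. Second, Section 5.1.4 of [1] treats values of $\hat f_j$ at distant points as independent, which they are not for a sample of fixed size.

### 5.3. Proof of Proposition 4.1

Write $j=j^*$ and $N=N^*$, and put
$$\tau=2^j/n,\qquad\theta=\pi N\tau,\qquad U=e^{\pi^2N^2\tau/2}.$$
Here $2r=1/51$ and $2^j>2^{j'}/2$. Hence
$$\liminf_{n\to\infty}\frac{\log U}{\log n}\ge\frac{\pi^2}{4}\,10^{-4/51}>2,$$
so $U\ge n^2$ for large $n$. We also have $2^jN^2\le n\log n$, $\tau\to0$, $\theta\to0$ and $\theta^2/\tau\to\infty$.

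Since $f_j=f$, the first term in (5.1) vanishes. For $k\ge1$,
$$\int_0^1c_k(\nu)\cos(\pi N\nu)\,d\nu=-(\pi N)^{-2}\,1_{\{k=N\}} .$$
Integrating (5.1) against $\cos(\pi N\nu)$ therefore gives
$$\|\hat{\mathcal E}^*-\mathcal E\|_2\ge|\hat a_N-a_N|/(\pi N)^2.\tag{5.3}$$
Let $Z_l$ be the number of observations in the $l$-th dyadic cell of length $2^{-j}$ in $[0,2]$. For the Haar basis, (2.3) reads
$$\hat a_N=2^{-j}\sum_lg(Z_l),\qquad g(z)=U^{\min\{\tau z(1-z/n),\,\gamma\}}\cos(\theta z).$$

Take one cell in $[0,1)$ and one in $[1,2)$, with counts $Z$ and $Z'$, and condition on all the other counts. This fixes $S=Z+Z'$, and $Z$ is then binomial with parameters $(S,4/5)$. Unconditionally, $S$ is binomial with mean $1/\tau$, so the event $\{|\tau S-1|\le1/100\}$ has probability tending to one. The following two statements hold conditionally, uniformly on this event.

* By Chebyshev's inequality, $\tau Z(1-Z/n)\ge0.78$ and $\tau Z'\le0.21$ with probability tending to one.
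* For each fixed integer $m\ne0$, since $S\theta^2\to\infty$,
$$\big|E(e^{\mathrm im\theta Z}\mid S)\big|=\big(1-\tfrac8{25}(1-\cos m\theta)\big)^{S/2}\to0 .$$
So $\theta Z$ modulo $2\pi$ converges to the uniform law. In particular, each of the events $\{\cos\theta Z\ge\frac12\}$ and $\{\cos\theta Z\le-\frac12\}$ has probability tending to $1/3$.

For large $n$ we have $\frac12U^{0.78}-U^{0.21}\ge U^{3/4}$. Each of the events
$$\{g(Z)+g(Z')\ge U^{3/4}\}\qquad\text{and}\qquad\{g(Z)+g(Z')\le-U^{3/4}\}$$
therefore has conditional probability at least $0.3$. The other terms of $\hat a_N-a_N$ are fixed by the conditioning, so $|\hat a_N-a_N|\ge2^{-j}U^{3/4}$ on at least one of these two events. It follows that $E|\hat a_N-a_N|\ge2^{-j}n^{3/2}/4$ for large $n$. By (5.3),
$$E\|\hat{\mathcal E}^*-\mathcal E\|_2\ge\frac{n^{3/2}}{4\pi^2\,2^jN^2}\ge\frac{\sqrt n}{4\pi^2\log n}\longrightarrow\infty .\qquad\square$$

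## References

[1] Butucea, C., Mougeot, M. and Tribouley, K. (2007). Functional approach for excess mass estimation in the density model. *Electron. J. Statist.* **1**, 449–472. arXiv:0711.0807.

[2] Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. *Ann. Statist.* **39**, 1012–1041.

[3] Devroye, L. (1987). An application of the Efron–Stein inequality in density estimation. *Ann. Statist.* **15**, 1317–1320.

[4] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley, New York.

[5] Han, Y., Jiao, J. and Mukherjee, R. (2020). On estimation of $L_r$-norms in Gaussian white noise models. *Probab. Theory Related Fields* **177**. arXiv:1710.03863.

[6] Han, Y., Jiao, J., Weissman, T. and Wu, Y. (2020). Optimal rates of entropy estimation over Lipschitz balls. *Ann. Statist.* **48**, 3228–3250.

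[7] Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113**, 221–253.

[8] Müller, D. W. and Sawitzki, G. (1991). Excess mass estimates and tests for multimodality. *J. Amer. Statist. Assoc.* **86**, 738–746.

[9] Polonik, W. (1995). Measuring mass concentrations and estimating density contour clusters: an excess mass approach. *Ann. Statist.* **23**, 855–881.

[10] Singh, S. and Póczos, B. (2014). Exponential concentration of a density functional estimator. *Advances in Neural Information Processing Systems* **27**. arXiv:1603.08584.
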